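# Conjugacy in Houghton's groups by linear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof that the conjugacy problem and the conjugator search problem are solvable in Houghton's groups $H_n$, $n\ge2$. Each infinite cycle of an element has two asymptotes. Two elements are conjugate exactly when their cycles can be matched so that the asymptotes satisfy a system of linear equations over $\mathbb Z$. The same criterion decides conjugacy in polynomial time.

## 1. Introduction

Fix $n\ge2$ and let $X=\{1,\dots,n\}\times\mathbb N$, where $\mathbb N=\{0,1,2,\dots\}$. The point $(i,m)$ lies on *ray* $i$ at *height* $m$. Houghton's group $H_n$ [H] consists of the permutations of $X$ that are eventually a translation on each ray. We reprove the following theorem.

**Theorem 1** (Antolín, Burillo and Martino [ABM]). *Let $n\ge2$. There is an algorithm that, given words for $a,b\in H_n$, decides whether $a$ and $b$ are conjugate in $H_n$ and, if they are, finds $x\in H_n$ with $x^{-1}ax=b$.*

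**Previous proofs.** The most direct earlier proof I know is the original one in [ABM]. It bounds the translation lengths of some conjugator, and has five stages:

1. an algorithm for conjugacy by finitely supported permutations;
2. a reduction to conjugators whose translation lengths are divisible by the nonzero translation lengths of $a$;
3. an estimate comparing the translation lengths of such a conjugator at the two ends of an infinite orbit;
4. an equivalence relation on rays and a family of centralising elements, which turn this estimate into an absolute bound;
5. a separate normalisation on the rays that $a$ almost fixes, followed by a reduction to stage 1.

Cox [C] extended this strategy to twisted conjugacy and to groups commensurable with $H_n$. Tarocchi gave a different proof by realising $H_n$ as a rearrangement group and using strand diagrams and confluent graph rewriting [T1]. His later work [T2] also covers $H_n$, using strand diagrams and the word problem for finitely presented commutative semigroups.

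**What is new.** We replace the five stages by one necessary and sufficient condition for conjugacy, Proposition 3. Its proof is the usual description of conjugacy in a symmetric group, together with a correction by transpositions. No bound on the conjugator is needed, and there are no centralisers, coset reductions or diagrams. Besides the standard generating set, the only outside fact used is that linear systems over $\mathbb Z$ can be solved.

Section 2 contains the whole proof of Theorem 1. Section 3 gives an example and deduces a polynomial-time decision algorithm. To my knowledge, the criterion and the time bound are new.

**Credit.** Observation (1) below and the description of the orbits in Lemma 2 are essentially in [ABM, §2], and are reproved here. Building a conjugator on the support first is also an idea from [ABM, §3]. The counting argument behind stage 3 yields a relation close to our equations (3), but it is used there only to obtain an inequality. Our point is that the exact equations are also sufficient. Comparing the two ends of an orbit is analogous to the Mather invariant of interval maps; see [M].

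## 2. The proof

### Notation

Permutations act on the right. For $v\in\mathbb Z^n$ and $(i,m)\in\{1,\dots,n\}\times\mathbb Z$, put
$$(i,m)+v=(i,\,m+v_i).$$
A permutation $g$ of $X$ lies in $H_n$ when there is a vector $t(g)\in\mathbb Z^n$ with $pg=p+t(g)$ for all but finitely many $p\in X$. The map $t\colon H_n\to\mathbb Z^n$ is a homomorphism, and $H_n$ contains every transposition.

The standard generators [ABM, §1] are the infinite cycles
$$g_i=\big(\cdots\ (i,1)\ (i,0)\ (1,0)\ (1,1)\ \cdots\big),\qquad 2\le i\le n,$$
together with the transposition of $(1,0)$ and $(2,0)$ if $n=2$. We have $t(g_i)=e_1-e_i$. So $t(g)$ can be read off from a word for $g$, and its coordinates sum to $0$.

Each generator or inverse generator changes heights by at most $1$, and acts as its translation at all positive heights. Hence, if $g$ is given by a word of length at most $L$, then
$$pg^{\pm1}=p\pm t(g)\qquad\text{for every point }p\text{ of height at least }L.\tag{1}$$
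In particular, $g=1$ if and only if $g$ fixes all points of height at most $L$. This solves the word problem.

By a *cycle* of $a$ we always mean one of length at least $2$, possibly infinite. The union of the cycles is the support $\operatorname{supp}a$. In each cycle $c$ we choose a base point $c_0$, and we write $c_k=c_0a^k$ for $k\in\mathbb Z$.

### Asymptotes

**Lemma 2.** *Let $a\in H_n$ and $t=t(a)$. Then $a$ has finitely many cycles. Each infinite cycle $c$ has two asymptotes $c^-,c^+\in\{1,\dots,n\}\times\mathbb Z$, meaning that*
$$c_k=c^-+kt\quad(k\ll0),\qquad c_k=c^++kt\quad(k\gg0).\tag{2}$$
*From a word for $a$ one can compute a list of its cycles, with their lengths and asymptotes.*

*Proof.* Let $L$ be the length of the word, and let $B$ be the finite set of points of height less than $L$. By (1), a point outside $B$ is either fixed by $a$ or lowered by one of $a,a^{-1}$. So a lowest point of any cycle lies in $B$, and there are finitely many cycles.

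Take a point $c_0\in B$ moved by $a$, and compute $c_1,c_2,\dots$. If the cycle is finite, we return to $c_0$. Otherwise the sequence eventually stays outside $B$. By (1) it is then an arithmetic progression on one ray, and it must be increasing. So we reach a point $c_k\notin B$ on a ray $j$ with $t_j>0$.

Stop at the first such point. By (1) every later step adds $t$, so we know that the cycle is infinite and that $c^+=c_k-kt$. The same procedure with $a^{-1}$ gives $c^-$, on a ray $i$ with $t_i<0$. We have now seen every point of the cycle that lies in $B$. Cross these points off and repeat. ∎

### The criterion

A *matching* is a length-preserving bijection from the cycles of $a$ to the cycles of $b$.

**Proposition 3.** *Two elements $a,b\in H_n$ are conjugate in $H_n$ if and only if they have the same translation vector $t$ and, for some matching, there are integers $v_1,\dots,v_n$ with sum $0$ and integers $s_c$ such that*
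$$c^-+v=d^-+s_c\,t,\qquad c^++v=d^++s_c\,t\tag{3}$$
*for every matched pair $(c,d)$ of infinite cycles.*

*Proof.* By (2), the two equations (3) for a pair $(c,d)$ say exactly that
$$c_k+v=d_{k+s_c}\qquad\text{for all but finitely many }k\in\mathbb Z.\tag{4}$$

Suppose that $ax=xb$ with $x\in H_n$. Then $t(a)=t(b)$. Also, $x$ carries each cycle $c$ of $a$ onto a cycle $d$ of $b$, and this is a matching. Writing $c_0x=d_{s_c}$, we get $c_kx=d_{k+s_c}$ for all $k$. So (4) holds for each infinite cycle with $v=t(x)$, whose coordinates sum to $0$.

Conversely, suppose that a matching and a solution are given. Put $s_c=0$ for the finite cycles. The rule $c_kf=d_{k+s_c}$ defines a bijection
$$f\colon\operatorname{supp}a\to\operatorname{supp}b,\qquad\text{with } af=fb \text{ on }\operatorname{supp}a.$$
The element $x=g_2^{-v_2}\cdots g_n^{-v_n}$ has $t(x)=v$, because $\sum v_i=0$. There are finitely many cycles, so by (4) the maps $x$ and $f$ disagree at only finitely many points of $\operatorname{supp}a$.

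If $px\ne pf$, multiply $x$ on the right by the transposition of $px$ and $pf$. This removes the disagreement at $p$. It creates no new one: if $qx=qf$, then this point differs from both $px$ and $pf$, since $x$ and $f$ are injective.

After finitely many such steps we have $x\in H_n$ extending $f$. It maps $\operatorname{supp}a$ onto $\operatorname{supp}b$, so it maps fixed points of $a$ to fixed points of $b$. Hence $ax=xb$ on all of $X$. ∎

### Proof of Theorem 1

If $t(a)\neq t(b)$, answer no. Otherwise compute the cycles of $a$ and $b$ by Lemma 2, and try each of the finitely many matchings. Each equation in (3) has the form
$$(i,\alpha)+v=(i',\alpha')+s_c\,t .$$
This is impossible if $i\ne i'$. If $i=i'$, it is the linear equation $\alpha+v_i=\alpha'+t_is_c$ in the unknowns $v_i$ and $s_c$.

Adding $\sum v_i=0$, we obtain a finite linear system over $\mathbb Z$. Its solvability is decided by diagonalising its matrix with integer row and column operations (Smith normal form; see [S, Ch. 4]). By Proposition 3, this decides whether $a$ and $b$ are conjugate.

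If they are, enumerate all words $x$ and test whether $x^{-1}axb^{-1}=1$, using the solution of the word problem above. The search stops at a conjugator. ∎

## 3. Two complements

Nothing in this section is needed for Theorem 1.

**Example.** In $H_2$, let $a=g_2^2$, and let $b$ be $a$ followed by the transposition of $(1,0)$ and $(1,1)$. Both have translation vector $(2,-2)$, two infinite cycles, and no finite orbits. Base each cycle at its first point on ray $1$, and write $c^-=(2,\alpha)$ and $c^+=(1,\beta)$. The pairs $(\alpha,\beta)$ are
$$(-1,0),\ (-2,1)\ \text{ for }a,\qquad\qquad(-1,1),\ (-2,0)\ \text{ for }b.$$
Adding the two equations (3) shows that matched cycles must have the same value of $\alpha+\beta$. So $a$ and $b$ are not conjugate in $H_2$.

The search through all matchings can be replaced by a single linear system.

**Theorem 4.** *Given $n$ and two words of length at most $L$ in the standard generators, conjugacy in $H_n$ can be decided in time polynomial in $n$ and $L$.*

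*Proof.* In the procedure of Lemma 2, a step from $B$ raises the height by at most $L$, and a step from outside $B$ is taken only if it lowers the height. So only points of height less than $2L$ are visited, and the procedure runs in polynomial time. Answer no unless $t(a)=t(b)=t$ and the finite cycles of $a$ and $b$ have the same lengths, counted with multiplicity.

For rays $i,j$ with $t_i<0<t_j$, let $A_{ij}=\mathbb Z^2/\mathbb Z(t_i,t_j)$. Let $D_{ij}(a)\subseteq A_{ij}$ be the set of classes of the pairs $(\alpha,\beta)$ such that some infinite cycle of $a$ has $c^-=(i,\alpha)$ and $c^+=(j,\beta)$. Distinct cycles give distinct classes, since otherwise they would share a point by (2). Therefore, for a given $v$, the equations (3) hold for some matching and some integers $s_c$ if and only if
$$D_{ij}(a)+(v_i,v_j)=D_{ij}(b)\qquad\text{for all such }i,j.\tag{5}$$

Ignore the pairs $i,j$ for which both sets are empty. For each remaining pair, compute
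$$W_{ij}=\{w\in A_{ij}: D_{ij}(a)+w=D_{ij}(b)\}$$
by testing the at most $(nL)^2$ differences between an element of $D_{ij}(b)$ and an element of $D_{ij}(a)$. If $W_{ij}$ is empty, answer no.

Otherwise $W_{ij}$ is a coset of the stabiliser of $D_{ij}(a)$ in $A_{ij}$. Let $w_0,\dots,w_r\in\mathbb Z^2$ represent its elements. Then condition (5) for this pair says that
$$(v_i,v_j)=w_0+u_0\,(t_i,t_j)+\sum_{l=1}^r u_l\,(w_l-w_0)$$
for some integers $u_0,\dots,u_r$.

Take these equations for all the remaining pairs, with separate unknowns $u_l$ for each pair, and add $\sum v_i=0$. This is one linear system of polynomial size. By Proposition 3, it has an integer solution exactly when $a$ and $b$ are conjugate. Integer solvability of a system of linear equations is decidable in polynomial time [KB; S, Ch. 5]. ∎

## References

[ABM] Y. Antolín, J. Burillo and A. Martino, *Conjugacy in Houghton's groups*, Publ. Mat. 59 (2015), 3–16. arXiv:1305.2044.

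[C] C. G. Cox, *Twisted conjugacy in Houghton's groups*, arXiv:1410.7051.

[H] C. H. Houghton, *The first cohomology of a group with permutation module coefficients*, Arch. Math. 31 (1978), 254–258.

[KB] R. Kannan and A. Bachem, *Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix*, SIAM J. Comput. 8 (1979), 499–507.

[M] F. Matucci, *Mather invariants in groups of piecewise-linear homeomorphisms*, CRM Preprint 835 (2008).

[S] A. Schrijver, *Theory of Linear and Integer Programming*, Wiley, 1986.

[T1] M. Tarocchi, *Conjugacy in rearrangement groups of fractals*, arXiv:2309.16613.

[T2] M. Tarocchi, *Topological full groups of irreducible edge shifts have solvable conjugacy problem*, arXiv:2508.02582.
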